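\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\E}{\mathcal{E}}

\title{Higher-order monotonicity of the first Dirichlet eigenvalue\\ of regular polygons, with sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first Dirichlet eigenvalue of the regular $N$-gon of fixed area is known to decrease with $N$, and so are its consecutive quotients. We show that the pattern continues when one keeps taking quotients: for every $N\geq3$, the $k$-th iterated quotient exceeds $1$ for all $k\leq 6(N-1)$. In the same range, the first two terms of the asymptotic expansion give a lower bound for the $k$-th difference of the eigenvalue and of its logarithm. Both constants in this bound are optimal for every $k$. The proof writes the logarithm of the eigenvalue as a Laplace transform in $N$ and is not computer-assisted.
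\end{abstract}

\section{Introduction}

\subsection{Historical background}

Let $\lambda^{(N)}$ be the lowest eigenvalue of the Dirichlet Laplacian on the regular polygon $\PN$ with $N$ sides and area $\pi$, and let $\lambda=j_{0,1}^2$ be the corresponding eigenvalue of the unit disk. We study the signs and sizes of the successive differences of $\lambda^{(N)}$. Write $Df(N)=f(N)-f(N+1)$ and
\begin{equation*}
  L(N)=\log\frac{\lambda^{(N)}}{\lambda},\qquad
  A(N)=\frac{4\zeta(3)}{N^3}+\frac{(12-2\lambda)\zeta(5)}{N^5}.
\end{equation*}

\begin{theorem}\label{main}
  For all integers $N\geq3$ and $0\leq k\leq 6(N-1)$,
  \begin{equation}\label{eq:main}
    D^k\Big(\frac{\lambda^{(N)}}{\lambda}-1\Big)\geq D^kL(N)>D^kA(N)>0 .
  \end{equation}
  For each $k$, the middle inequality fails for large $N$ if either coefficient of $A$ is increased.
\end{theorem}

Define the iterated quotients by $q_N^{(0)}=\lambda^{(N)}/\lambda$ and $q_N^{(k+1)}=q_N^{(k)}/q_{N+1}^{(k)}$, so that $\log q^{(k)}_N=D^kL(N)$. By the theorem,
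\begin{equation*}
  q_3^{(k)}>q_4^{(k)}>\dots>q_N^{(k)}>q_{N+1}^{(k)}>\dots>1\qquad\text{for } k=0,1,\dots,11,
\end{equation*}
and for any larger $k$ the same chain holds from $N\geq(k+7)/6$ on.

The chains with $k=0$ and $k=1$ were conjectured by Antunes--Freitas~\cite{AF}. Dahne--G\'omez-Serrano--Pech-Alberich~\cite{DGP} proved them with the help of interval arithmetic. Since then, Chen--Cheng~\cite{CC} have obtained the first chain analytically as a limit of the Robin problem. Li~\cite{Li} has recovered both chains by proving that an interpolation of $L$ is strictly convex for real $N\geq4$. These results concern the signs of $DL$ and $D^2L$. We know of no earlier result on $D^kL$ with $k\geq3$ that holds for every $N$.

For large $N$, Berghaus--Georgiev--Monien--Radchenko~\cite{BGMR}, continuing work of Grinfeld--Strang~\cite{GS} and others, established an asymptotic expansion to all orders,
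\begin{equation}\label{eq:BGMR}
  \frac{\lambda^{(N)}}{\lambda}\sim 1+A(N)+\sum_{j\geq6}\frac{C_j}{N^j}.
\end{equation}
It determines the sign of $D^kL(N)$ once $N$ is beyond an unspecified threshold depending on $k$. The truncation $\lambda(1+A(N))$ is the approximate eigenvalue used in~\cite{DGP}, and Theorem~\ref{main} shows that it is always too small, together with its differences. The case $k=0$, $N\geq9$ also follows from an estimate of Deng--Luo--Xie~\cite[Lemma 2.2]{DLX}.

Wang~\cite{Wang} and Li~\cite{Li} recently proved the P\'olya--Szeg\H{o} conjecture that $\PN$ minimizes the first eigenvalue among simple polygons of area $\pi$ with at most $N$ sides. Combined with the case $k=0$, this shows that all such polygons have first eigenvalue greater than $\lambda(1+4\zeta(3)N^{-3})$, and that $4\zeta(3)$ is the best constant.

It is natural to expect~\eqref{eq:main} for all $k$, which would make $L$ completely monotone. We do not prove this. Remark~\ref{rem:all} shows that a proof for any range of $k$ growing faster than linearly in $N$ would already give all orders.

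\subsection{Proof of Theorem~\ref{main}}

If $f(N)=\int_0^\infty e^{-Nt}w(t)\,dt$, then
\begin{equation}\label{eq:diff}
  D^kf(N)=\int_0^\infty(1-e^{-t})^ke^{-Nt}w(t)\,dt .
\end{equation}
Information about the single function $w$ therefore controls all differences at once, without the factor $2^k$ that is lost by subtracting enclosures of individual eigenvalues. Proposition~\ref{prop:laplace} gives such a representation of $L-A$. From it we deduce the middle inequality in~\eqref{eq:main}, for $N\geq10$ in Proposition~\ref{prop:large} and for $3\leq N\leq9$ in Proposition~\ref{prop:small}.

The remaining claims follow quickly. Since $\lambda<6$, formula~\eqref{eq:diff} gives $D^kA>0$. Next fix $N$ and $k\leq6(N-1)$, and consider the cone of sequences $f$ with $D^jf(N')\geq0$ for all $0\leq j\leq k$ and $N'\geq N$. It contains $L$, and it is closed under products because
\begin{equation*}
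  D^j(fg)(N')=\sum_{i=0}^j\binom ji D^if(N')\,D^{j-i}g(N'+i).
\end{equation*}
Hence it contains $e^L-1-L$, which is the first inequality in~\eqref{eq:main}. Finally, \eqref{eq:BGMR} implies $D^k(L-A)(N)=O(N^{-k-6})$ for fixed $k$, whereas $D^kN^{-p}$ is of exact order $N^{-k-p}$. This proves the optimality of both coefficients.

The representation comes from a positivity property. After the Schwarz--Christoffel transplantation, every Fourier coefficient of the conformal weight and of the Green function is the Laplace transform in $N$ of a positive measure. Removing a rank-one part of the Green function, as in Nummelin's splitting of positive kernels~\cite{Num}, leads to a scalar equation for the eigenvalue whose coefficients have the same property. The size of a positive measure can be read from one value of its transform. In this way the known spectra of the triangle and the square give information about all the polygons.

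Several other ingredients are not new. The formulation on a cylinder and the bound $\phi(y)\leq\sqrt{2\lambda}\,y$ appear in~\cite[Section 3]{Li}, where the weight is also credited to~\cite{Wang}. The moment recurrence~\eqref{eq:rec} appears in~\cite[Section 2]{DLX}. Both~\cite{Li} and~\cite{DLX} contain perturbative estimates of the same type as Lemma~\ref{lem:temple}.

\subsection{Computational aspects of the proof}

No polygonal eigenvalue is computed numerically. Besides short finite sums, elementary functions and values of $\zeta$, we only use the tabulated constants
\begin{gather*}
  \lambda=5.783185962\ldots,\qquad J_1(j_{0,1})=0.5191\ldots,\\
  \Gamma(1/3)/\Gamma(2/3)=1.978364\ldots,\qquad \Gamma(1/4)/\Gamma(3/4)=2.958675\ldots.
\end{gather*}

\subsection{Structure of the paper}

The Laplace representation is constructed in Section~\ref{sec:laplace}. Sections~\ref{sec:large} and~\ref{sec:small} apply it to large and small $N$, respectively. The explicit estimates needed in Section~\ref{sec:laplace} are proved in Appendix~\ref{app}.

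\section{The Laplace representation}\label{sec:laplace}

The aim of this section is the following result.

\begin{proposition}\label{prop:laplace}
  There are continuous functions $\mu$ and $b$ on $[0,\infty)$, both $O(e^{3t})$, such that
  \begin{equation*}
    L(N)-A(N)=\int_0^\infty e^{-Nt}\big(\mu(t)-b(t)\big)\,dt
  \end{equation*}
  for every integer $N\geq3$. They satisfy, with $b_+=\max(b,0)$,
  \begin{gather}
    \mu(t)\geq\frac{t^5}{4}+113\,\frac{t^8}{8!}+372\,\frac{t^{10}}{10!},\label{eq:mu}\\
    b(t)\leq \frac{t^5}{4}\ \text{ for } t\leq\frac32,\qquad b(t)\leq0.0155\,e^{3t}\ \text{ for all } t,\label{eq:bpoint}\\
    \int_0^\infty e^{-3t}b_+(t)\,dt\leq0.014,\qquad\int_0^\infty e^{-4t}b(t)\,dt\geq0.0016.\label{eq:bint}
  \end{gather}
\end{proposition}

We first move the problem to a fixed domain. The conformal map from the unit disk onto $\PN$ has derivative $c_N(1-z^N)^{-2/N}$, where (see~\cite[Section 2]{DGP})
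\begin{equation}\label{eq:cN}
  c_N^{-2}=\frac{\Gamma(1+\frac1N)^2\,\Gamma(1-\frac2N)}{\Gamma(1-\frac1N)^2\,\Gamma(1+\frac2N)},
  \qquad\text{and so}\qquad
  \log c_N^{-2}=\sum_{j=3,5,7,\dots}\frac{(2^{j+1}-4)\zeta(j)}{jN^j}.
\end{equation}
Put $z=e^{-y+i\theta/N}$. The functions in $H^1_0(\PN)$ that are invariant under rotation by $2\pi/N$ become functions of $y>0$ and $\theta\in\mathbb R/2\pi\mathbb Z$. Let $\langle v,w\rangle$ be the integral of $vw$ against $dy\,d\theta/2\pi$. Up to a common factor $2\pi$, the Dirichlet integral and the squared $L^2$ norm become
\begin{equation*}
  \E(v)=\langle v_y,v_y\rangle+N^2\langle v_\theta,v_\theta\rangle\qquad\text{and}\qquad c_N^2\langle Wv,v\rangle .
\end{equation*}
Here
\begin{equation}\label{eq:W}
  W=e^{-2y}\,|1-e^{-Ny+i\theta}|^{-4/N}=e^{-2y}\sum_{j,j'\geq0}a_ja_{j'}e^{-(j+j')Ny}e^{i(j-j')\theta},
\end{equation}
with $a_0=1$ and $a_j=\frac{2}{jN}\prod_{s=1}^{j-1}(1+\frac{2}{sN})$ for $j\geq1$. We also write $U=W-e^{-2y}$. The Green operator $G$ of $\E$ acts on the $l$-th Fourier coefficient in $\theta$ through the kernel
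\begin{equation}\label{eq:G}
  G_l(y,y')=\frac12\int_{|y-y'|}^{y+y'}e^{-|l|Nu}\,du .
\end{equation}
In particular $G_0(y,y')=\min(y,y')$.

The operator $T=\lambda GW$ is compact, self-adjoint and positive for the inner product $\E$. Its eigenvalues are $\lambda/(c_N^2\Lambda)$, where $\Lambda$ runs over the eigenvalues of $\PN$ on invariant functions. We denote the largest one by $\kappa_N=1+\varepsilon_N$. Since the ground state is invariant,
\begin{equation}\label{eq:split}
  L(N)=\log c_N^{-2}-\log\kappa_N .
\end{equation}

The ground state of the disk is $\phi(y)=\sqrt2\,J_0(j_{0,1}e^{-y})/J_1(j_{0,1})$. It satisfies $-\phi''=\lambda e^{-2y}\phi$, $\langle e^{-2y}\phi,\phi\rangle=1$ and $\E(\phi)=\lambda$. It is concave and increasing, so
\begin{equation}\label{eq:phi}
  0\leq\phi(y)\leq\min\big(\sqrt{2\lambda}\,y,\ \sqrt2/J_1(j_{0,1})\big).
\end{equation}
With $M(p)=\int_0^\infty e^{-(p+2)y}\phi^2\,dy$, the Rayleigh principle gives
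\begin{equation}\label{eq:m}
  \varepsilon_N\geq\langle U\phi,\phi\rangle=\sum_{j\geq1}a_j^2M(2jN)\geq m(N):=\frac4{N^2}\sum_{j\geq1}\frac{M(2jN)}{j^2}>0 .
\end{equation}
We will treat $m(N)$ as the main part of $\log\kappa_N$. The remainder will be measured at the integers in
\begin{equation*}
  \mathcal S=\{3,4\}\cup\{6,7,8,\dots\}.
\end{equation*}
For $N\in\mathcal S$, Lemma~\ref{lem:gap} shows that $\varepsilon_N<0.03$ and that all other eigenvalues of $T$ are at most $\kappa_N/4$.

\subsection{A scalar equation with positive coefficients}

Let $\gamma=3/5$ and $\widetilde G=\lambda G-\gamma\phi\langle\phi,\cdot\rangle$. By~\eqref{eq:phi},
\begin{equation*}
  \lambda\min(y,y')\geq\tfrac12 j_{0,1}J_1(j_{0,1})\,\phi(y)\phi(y')\geq\gamma\phi(y)\phi(y').
\end{equation*}
The kernel of $\widetilde G$ on the zeroth Fourier mode is thus nonnegative, and it does not depend on $N$. Note also that $\widetilde G(e^{-2y}\phi)=(1-\gamma)\phi$. Define
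\begin{equation*}
  h_n(N)=\gamma\langle U\phi,(\widetilde GW)^n\phi\rangle,\qquad H_N(\kappa)=\sum_{n\geq0}h_n(N)\kappa^{-n}.
\end{equation*}
For a measure $\eta$ on $[0,\infty)$ we write $\widehat\eta(N)=\int e^{-Nt}\,d\eta(t)$.

\begin{lemma}\label{lem:positive}
  There are positive measures $\eta_n$ and $\nu$, with $\nu\leq\sum_n\eta_n$, such that $N^2h_n(N)=\widehat\eta_n(N)$ and $N^2m(N)=\widehat\nu(N)$ for all integers $N\geq3$.
\end{lemma}

\begin{proof}
  Expand $h_n$ in Fourier modes using~\eqref{eq:W} and~\eqref{eq:G}. All the terms are nonnegative, so they may be rearranged freely. Each is a product of coefficients $a_j$ and an integral, against a positive measure independent of $N$, of $e^{-Nt}$ with $t\geq0$ depending on the variables of integration.

  The factor $U$ contributes at least one $a_j$ with $j\geq1$. The total angular frequency must vanish, so there are at least two such coefficients. For $j\geq1$, both $a_j$ and $Na_j$ are polynomials in $1/N$ with nonnegative coefficients, hence Laplace transforms of positive measures. This class is closed under sums and products, and we obtain $\eta_n$.

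  Now retain only the terms in which each of the $n$ factors $W$ contributes $j=j'=0$. They add up to $\gamma(1-\gamma)^n\langle U\phi,\phi\rangle$, and their sum over $n$ is $\sum_{j\geq1} a_j^2M(2jN)$. Retaining further only the constant term $2/j$ of $Na_j$ leaves $m(N)$. This gives $\nu$.
\end{proof}

\begin{lemma}\label{lem:scalar}
  For $\sigma\in\mathcal S$ put $\delta_\sigma=\varepsilon_\sigma+5\varepsilon_\sigma^2$. Then
  \begin{equation}\label{eq:majorant}
    H_\sigma(1-\delta_\sigma)\leq\delta_\sigma .
  \end{equation}
  For every $N\geq3$, the number $\varepsilon_N$ is the only solution $x\geq-\delta_3$ of $x=H_N(1+x)$.
\end{lemma}

\begin{proof}
  Let $Q=\widetilde GW=T-\gamma\phi\langle W\phi,\cdot\rangle$. For large $\kappa$ set
  \begin{equation*}
    F(\kappa)=\gamma\langle W\phi,(\kappa-Q)^{-1}\phi\rangle,\qquad g(\kappa)=\langle W\phi,(\kappa-T)^{-1}\phi\rangle .
  \end{equation*}
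  The resolvent identity gives $\gamma g=(1+\gamma g)F$. Moreover, $\langle e^{-2y}\phi,Q^n\phi\rangle$ equals $1$ for $n=0$ and $(1-\gamma)\langle W\phi,Q^{n-1}\phi\rangle$ for $n\geq1$. Hence $H_N=(\kappa-1+\gamma)F-\gamma$, that is,
  \begin{equation}\label{eq:Hg}
    H_N(\kappa)=(\kappa-1+\gamma)\frac{\gamma g(\kappa)}{1+\gamma g(\kappa)}-\gamma .
  \end{equation}
  If $\xi_1=\kappa_N>\xi_2\geq\dots$ are the eigenvalues of $T$, the spectral theorem yields
  \begin{equation*}
    g(\kappa)=\sum_j\frac{p_j\xi_j}{\kappa-\xi_j},\qquad p_j\geq0,\qquad\sum_jp_j=1,\qquad\sum_jp_j\xi_j=\langle W\phi,\phi\rangle>1 .
  \end{equation*}
  Here $p_1>0$, since $\E(\phi,v)=\lambda\langle e^{-2y}\phi,v\rangle>0$ for the positive ground state $v$.

  Take $N=\sigma\in\mathcal S$ and drop the subscripts on $\varepsilon$ and $\delta$. From $\xi_2\leq\xi_1/4$ we get $1\leq\xi_1-\frac34\xi_1(1-p_1)$. Therefore $\sum_{j\geq2}p_j\xi_j\leq\frac14\xi_1(1-p_1)\leq\varepsilon/3$, and $p_1\xi_1\geq1-\varepsilon/3$. Since $\varepsilon<0.03$, we have $1-\delta-\xi_2>2/3$, and
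  \begin{equation}\label{eq:gbound}
    -g(1-\delta)\geq\frac{1-\varepsilon/3}{\varepsilon+\delta}-\frac\varepsilon2
    =\frac1{2\delta}+\frac{13-10\varepsilon}{6(2+5\varepsilon)(1+5\varepsilon)}-\frac\varepsilon2
    \geq\frac1{2\delta}+0.84>\frac1{2\delta}+\frac1{2\gamma}.
  \end{equation}
  As $g$ decreases between its poles and $\delta<\gamma$, the function $1+\gamma g$ is negative on $[1-\delta,\xi_1)$. It is positive on $(\xi_1,\infty)$. The right-hand side of~\eqref{eq:Hg} is therefore analytic at every point of $[1-\delta,\infty)$, the singularity at $\xi_1$ being removable. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. So the series $H_\sigma$ converges at $1-\delta$, and~\eqref{eq:Hg} holds there. At that point~\eqref{eq:gbound} gives $\gamma g/(1+\gamma g)\leq(\gamma+\delta)/(\gamma-\delta)$, and~\eqref{eq:majorant} follows.

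  For general $N\geq3$, Lemma~\ref{lem:positive} gives $0\leq h_n(N)\leq h_n(3)$. Thus $H_N$ converges and is nonincreasing on $[1-\delta_3,\infty)$, which proves uniqueness. Identity~\eqref{eq:Hg} extends to all $\kappa>\kappa_N$. As $\kappa\downarrow\kappa_N$ we have $g\to\infty$, and so $H_N(\kappa_N)=\varepsilon_N$.
\end{proof}

\subsection{Upper bounds on the remainder}

We now solve the scalar equation for all $N$ simultaneously.

\begin{lemma}\label{lem:remainder}
  There is a continuous function $b(t)=O(e^{3t})$ such that
  \begin{equation*}
    \log\kappa_N=m(N)+\int_0^\infty e^{-Nt}b(t)\,dt\qquad(N\geq3).
  \end{equation*}
  For each $\sigma\in\mathcal S$, with $r_\sigma=\varepsilon_\sigma+3\varepsilon_\sigma^2-m(\sigma)$, it satisfies
  \begin{equation}\label{eq:bsigma}
    b(t)\leq\frac{\sigma r_\sigma}{e}\,e^{\sigma t},\qquad\int_0^\infty e^{-\sigma t}b_+(t)\,dt\leq r_\sigma .
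  \end{equation}
\end{lemma}

\begin{proof}
  Fix $\sigma\in\mathcal S$ and write $\varepsilon=\varepsilon_\sigma$, $\delta=\delta_\sigma$. The real measures on $[0,\infty)$ with $\|u\|=\int e^{-\sigma t}\,d|u|<\infty$ form a commutative Banach algebra under convolution, whose unit $1$ is the point mass at $0$. All products in this proof are taken in that algebra. Let $\tau=t\,dt$, so that $\widehat\tau(N)=N^{-2}$ and $\|\tau\eta_n\|=h_n(\sigma)$.

  Starting from $u_0=0$ and $v_0=0$, define measures $u_i$ and numbers $v_i$ by
  \begin{equation*}
    u_{i+1}=\tau\sum_n\eta_n(1+u_i)^{-n},\qquad v_{i+1}=H_\sigma(1-v_i).
  \end{equation*}
  By~\eqref{eq:majorant}, the $v_i$ increase and are bounded by $\delta$. Expand the two right-hand sides in powers of $u_i$ and $v_i$. The norm of each coefficient of the first series is at most the corresponding coefficient of the second. Induction then gives $\|u_i\|\leq v_i$ and $\|u_{i+1}-u_i\|\leq v_{i+1}-v_i$. Hence $u_i$ converges to a measure $u$ with
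  \begin{equation*}
    \|u\|\leq\delta,\qquad u=\tau\chi,\qquad\chi=\sum_n\eta_n(1+u)^{-n}.
  \end{equation*}
  The sequence $u_i$ does not depend on $\sigma$, so neither does $u$. Taking $\sigma=3$ and applying Lemma~\ref{lem:scalar}, we find $\widehat u(N)=\varepsilon_N$ for every $N\geq3$.

  Set $\varrho=\chi\sum_{j\geq0}(-u)^j/(j+1)-\nu$, so that $N^{-2}\widehat\varrho(N)=\log\kappa_N-m(N)$. We have $\|\chi\|\leq\sigma^2\delta$. In the decomposition
  \begin{equation*}
    \chi-\nu=\Big(\sum_n\eta_n-\nu\Big)+\sum_n\eta_n\big((1+u)^{-n}-1\big),
  \end{equation*}
  the first term is a positive measure of norm $\sigma^2(H_\sigma(1)-m(\sigma))$. The second has norm at most $\sigma^2(H_\sigma(1-\delta)-H_\sigma(1))$. Thus $\|\chi-\nu\|\leq\sigma^2(\delta-m(\sigma))$, and
  \begin{equation*}
    \|\varrho\|\leq\sigma^2\big(-\log(1-\delta)-m(\sigma)\big).
  \end{equation*}
  Using $\varepsilon<0.03$, we obtain for the positive part of $\varrho$
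  \begin{equation*}
    \|\varrho_+\|=\frac{\|\varrho\|+\widehat\varrho(\sigma)}2\leq\sigma^2\Big(\frac12\log\frac{1+\varepsilon}{1-\varepsilon-5\varepsilon^2}-m(\sigma)\Big)\leq\sigma^2r_\sigma .
  \end{equation*}
  Finally let $b(t)=\int_{[0,t]}(t-s)\,d\varrho(s)$, the density of $\tau\varrho$. The function $se^{-\sigma s}$ has maximum $1/(e\sigma)$ and integral $\sigma^{-2}$ on $[0,\infty)$. This gives both bounds in~\eqref{eq:bsigma}, and also $|b(t)|\leq\|\varrho\|e^{\sigma t}/(e\sigma)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
  Take $b$ from Lemma~\ref{lem:remainder}. By~\eqref{eq:split}, the transform of $\mu$ has to be $\log c_N^{-2}-A(N)-m(N)$. By~\eqref{eq:cN} and~\eqref{eq:m}, this equals
  \begin{equation*}
    \sum_{j=7,9,\dots}\frac{(2^{j+1}-4)\zeta(j)}{jN^j}
    +\frac4{N^2}\sum_{j\geq1}\frac1{j^2}\int_0^\infty e^{-2jNy}\big(2\lambda y^2-e^{-2y}\phi^2\big)\,dy .
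  \end{equation*}
  The last bracket is at least $2\lambda y^2(1-e^{-2y})$ by~\eqref{eq:phi}. The whole expression is thus $N^{-2}$ times the transform of a positive measure, finite at $N=3$. Consequently it has a continuous density $\mu=O(e^{3t})$. Keeping three terms of the first sum and one of the second,
  \begin{equation*}
    \mu(t)\geq\frac{t^6}{20}+113\,\frac{t^8}{8!}+372\,\frac{t^{10}}{10!}+\lambda\int_0^t(t-s)s^3\psi(s)\,ds,\qquad\psi(s)=\frac{1-e^{-s}}s .
  \end{equation*}
  The function $\psi$ is convex. By Jensen's inequality the integral is at least $t^5\psi(x)/20$, where $x=2t/3$. The tangent to $\psi$ at $1$ gives
  \begin{equation*}
    \lambda\psi(x)+t\geq5.6\big(\psi(x)+(1-2/e)x\big)\geq5.6\,(2-3/e)>5,
  \end{equation*}
  and~\eqref{eq:mu} follows.

  Lemmas~\ref{lem:values} and~\ref{lem:temple} provide the bounds
  \begin{equation*}
    r_3<0.014,\qquad r_4<0.0023,\qquad r_\sigma<13.5\,\sigma^{-6}\quad(\sigma\geq6),\qquad\log\kappa_4-m(4)>0.0016 .
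  \end{equation*}
  The first and the last of them yield~\eqref{eq:bint} and the second part of~\eqref{eq:bpoint}.

  For the first part of~\eqref{eq:bpoint} we use the convexity of $e^s/s^5$. If $0<t\leq0.9$, choose an integer $\sigma\geq6$ with $s=\sigma t\in[4.5,5.5]$. On this interval $e^s/s^5<0.049$, so
  \begin{equation*}
    b(t)\leq\frac{13.5}{e}\cdot0.049\,t^5<\frac{t^5}{4}.
  \end{equation*}
  If $0.9\leq t\leq1.5$, take $\sigma=4$. Then $b(t)\leq0.0034\,e^{4t}<t^5/4$, as one checks at the two endpoints.
\end{proof}

\section{The large $N$ case}\label{sec:large}

Here the pointwise bounds~\eqref{eq:bpoint} are sufficient.

\begin{proposition}\label{prop:large}
  If $N\geq10$ and $0\leq k\leq6(N-1)$, then $D^k(L-A)(N)>0$.
\end{proposition}

In this section and the next we write $K=6(N-1)$ and
\begin{equation*}
  B(x)=\int_0^\infty(1-e^{-t})^Ke^{-xt}\,dt=\frac{K!}{x(x+1)\cdots(x+K)},\qquad S_j=\sum_{i=N}^{7N-6}\frac1{i^j}.
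\end{equation*}
The probability density $(1-e^{-t})^Ke^{-Nt}/B(N)$ has the positive cumulants $(j-1)!\,S_j$. Expressing its fifth moment through them, we get
\begin{equation}\label{eq:X}
  \int_0^\infty(1-e^{-t})^Ke^{-Nt}\,t^5\,dt\geq B(N)X_N,\qquad X_N=S_1^5+10S_1^3S_2 .
\end{equation}
For $N\geq4$ we also need the ratio
\begin{equation*}
  Y_N=\frac{B(N-3)}{B(N)}=\frac{7(7N-6)(7N-8)}{(N-2)(N-3)}.
\end{equation*}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
  Let $\ell(t)=t^5-0.062\,e^{3t}$. Since $t^5e^{-3t}$ is log-concave and $\ell(3/2)>0$, the set where $\ell>0$ is an interval $(t_1,t_2)$ containing $3/2$. Let $\ell_1=0$ on $[0,t_1]$ and $\ell_1=\ell$ elsewhere. By~\eqref{eq:mu} and~\eqref{eq:bpoint},
  \begin{equation*}
    4(\mu-b)\geq\ell_1\geq\ell .
  \end{equation*}
  The function $\ell_1$ is nonnegative before $t_2$ and negative after it, while $(1-e^{-t})^{k-K}$ is nonincreasing. Hence~\eqref{eq:diff} and~\eqref{eq:X} give
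  \begin{equation*}
    4(1-e^{-t_2})^{K-k}D^k(L-A)(N)\geq\int_0^\infty(1-e^{-t})^Ke^{-Nt}\ell_1(t)\,dt\geq B(N)\,(X_N-0.062\,Y_N).
  \end{equation*}

  It remains to compare $X_N$ and $Y_N$. Passing from $N$ to $N+1$ increases $S_1$ by at least $\frac7{7N-2}-\frac1N>0$, and $S_1>1.91$ at $N=10$. Also $S_2\geq\frac1N-\frac1{7N-5}\geq0.84/N$. Therefore $X_N>25.4+58/N$. On the other hand, for $N\geq10$,
  \begin{equation*}
    0.062\,Y_N\leq0.062\cdot343\,\frac{(N-1)^2}{(N-2)(N-3)}\leq0.062\cdot343\Big(1+\frac{4.5}N\Big)<21.3+\frac{96}N .
  \end{equation*}
  Thus $X_N-0.062\,Y_N>4.1-38/N>0$.
\end{proof}

\begin{remark}\label{rem:all}
  Suppose that $D^k(L-A)(N)\geq0$ for all $k\leq K_N$, where $K_N/N$ is unbounded. Given $t_0>0$, let $N\to\infty$ along a subsequence, with $k\leq K_N$ and $k/N\to e^{t_0}-1$. The probability densities proportional to $(1-e^{-t})^ke^{-Nt}$ have mean tending to $t_0$, variance tending to $0$, and bounded expectation of $e^{6t}$. It follows that $\mu(t_0)\geq b(t_0)$. Since $\mu>b$ on $(0,3/2]$, formula~\eqref{eq:diff} then gives~\eqref{eq:main} for all $k$ and $N$. Our estimates do not reach this far, because the bound for $b$ grows like $e^{3t}$, faster than $\mu$.
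\end{remark}

\section{The small $N$ case}\label{sec:small}

For small $N$ the kernel in~\eqref{eq:diff} decays slowly, and the integral bounds~\eqref{eq:bint} are more effective than the pointwise ones.

\begin{proposition}\label{prop:small}
  If $3\leq N\leq9$ and $0\leq k\leq6(N-1)$, then $D^k(L-A)(N)>0$.
\end{proposition}

\begin{proof}
  Every sequence satisfies $D^kf(N)=D^{k+1}f(N)+D^kf(N+1)$. Starting from Proposition~\ref{prop:large} at $N=10$, we may therefore argue by downward induction on $N$ and, for each $N$, on $k$. Only the top order $k=K$ needs to be checked.

  Let $4\leq N\leq9$ and $n=N-3$. Stirling's bound for binomial coefficients gives
  \begin{equation*}
    \max_{t>0}\,(1-e^{-t})^Ke^{-nt}=\frac{n^nK^K}{(n+K)^{n+K}}\leq\binom{n+K}n^{-1}\sqrt{\frac{n+K}{2\pi nK}}=B(n)\sqrt{\frac{n(n+K)}{2\pi K}} .
  \end{equation*}
  Combining this with~\eqref{eq:mu}, \eqref{eq:bint} and~\eqref{eq:X}, we obtain
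  \begin{equation*}
    4D^K(L-A)(N)\geq B(N)(X_N-Z_N),\qquad Z_N=0.056\,Y_N\sqrt{\frac{n(n+K)}{2\pi K}} .
  \end{equation*}
  The following table shows that $X_N>Z_N$ in all six cases.
  \begin{center}
    \begin{tabular}{c|cccccc}
      $N$ & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
      lower bound for $X_N$ & 37.4 & 35.7 & 34.5 & 33.6 & 33.0 & 32.4\\
      upper bound for $Z_N$ & 35.4 & 30.1 & 29.0 & 29.1 & 29.7 & 30.4
    \end{tabular}
  \end{center}

  For $N=3$ we have $K=12$. The numbers $d_p=\sum_{i=0}^{12}(-1)^i\binom{12}i(3+i)^{-p}$ satisfy $d_6>3.01\cdot10^{-4}$, $d_9>2.51\cdot10^{-5}$ and $d_{11}>3.7\cdot10^{-6}$. By~\eqref{eq:mu},
  \begin{equation*}
    \int_0^\infty(1-e^{-t})^{12}e^{-3t}\mu(t)\,dt\geq30\,d_6+113\,d_9+372\,d_{11}>0.0132 .
  \end{equation*}
  The contribution of $b$ is smaller, since by~\eqref{eq:bint}
  \begin{equation*}
    \int_0^\infty(1-e^{-t})^{12}e^{-3t}b(t)\,dt\leq\int_0^\infty(e^{-3t}-e^{-4t})\,b_+(t)\,dt\leq0.014-0.0016=0.0124 .\qedhere
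  \end{equation*}
\end{proof}

\appendix

\section{Auxiliary Lemmas}\label{app}

The lemmas below concern one polygon at a time and use only the notation introduced at the start of Section~\ref{sec:laplace}. The first one gives the spectral gap.

\begin{lemma}\label{lem:gap}
  For $N\in\mathcal S$ we have $\varepsilon_N<0.03$, and the second eigenvalue of $T$ is at most $\kappa_N/4$. Moreover $\varepsilon_3<0.0287$ and $0.00714<\varepsilon_4<0.00715$.
\end{lemma}

\begin{proof}
  From $\lambda^{(3)}=4\pi/\sqrt3$, $\lambda^{(4)}=2\pi$ and~\eqref{eq:cN},
  \begin{equation*}
    \kappa_3=\frac{\sqrt3\,\lambda}{24\pi}\,\frac{\Gamma(1/3)^3}{\Gamma(2/3)^3}=1.02869\ldots,\qquad
    \kappa_4=\frac{\lambda}{16\pi}\,\frac{\Gamma(1/4)^2}{\Gamma(3/4)^2}=1.007144\ldots.
  \end{equation*}
  For $N\geq6$, the Faber--Krahn inequality $\lambda^{(N)}\geq\lambda$ and~\eqref{eq:cN} give $\kappa_N\leq c_N^{-2}\leq c_6^{-2}<1.025$.

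  We must also show that the second eigenvalue of $\PN$ on invariant functions is at least $4\lambda^{(N)}$. By Lam\'e's formulas (see~\cite{Pin}), the eigenvalues of the triangle are $\lambda^{(3)}(p^2+pq+q^2)/3$ with $p,q\geq1$, and the invariant ones have $p\equiv q\pmod3$. The second of these is $4\lambda^{(3)}$. For the square, the only eigenvalue strictly between $\lambda^{(4)}$ and $4\lambda^{(4)}$ is $\frac52\lambda^{(4)}$, and its eigenfunctions are odd under a half turn.

  For $N\geq6$, the squared circumradius $2\pi/(N\sin(2\pi/N))$ is less than $1.21$. The second invariant eigenvalue of the unit disk is $\min(j_{0,2}^2,j_{N,1}^2)>30$. By domain monotonicity, that of $\PN$ exceeds $30/1.21>24$. Finally, $\kappa_N>1$ gives $\lambda^{(N)}<1.025\,\lambda<6$.
\end{proof}

We next evaluate $r_N=\varepsilon_N+3\varepsilon_N^2-m(N)$ for the triangle and the square. Note that~\eqref{eq:phi} implies
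\begin{equation}\label{eq:Mbound}
  M(p)\leq4\lambda/p^3 .
\end{equation}

\begin{lemma}\label{lem:values}
  We have $r_3<0.014$, $r_4<0.0023$ and $\log\kappa_4-m(4)>0.0016$.
\end{lemma}

\begin{proof}
  The function $P=\phi^2$ solves $P'''+4\lambda e^{-2y}(P'-P)=0$, with $P(0)=P'(0)=0$ and $P''(0)=4\lambda$. Integrating against $e^{-py}$ gives
  \begin{equation}\label{eq:rec}
    (p+1)M(p)=1-\frac{p^3}{4\lambda}M(p-2)\qquad(p>0).
  \end{equation}
  From $M(0)=1$ we find $M(6)>0.03701$, $0.02006<M(8)<0.02008$ and $M(12)>0.00776$. Together with~\eqref{eq:Mbound}, this yields
  \begin{equation*}
    m(3)>\tfrac49\big(M(6)+\tfrac14M(12)\big)>0.0173,\qquad
    0.00501<m(4)\leq\frac{M(8)}4+\frac{2\lambda(\zeta(5)-1)}{4^5}<0.00545 .
  \end{equation*}
  The claims now follow from the values in Lemma~\ref{lem:gap}.
\end{proof}

For the other polygons we use Temple's inequality~\cite{Kato}.

\begin{lemma}\label{lem:temple}
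  For $N\geq6$ we have $r_N<13.5\,N^{-6}$.
\end{lemma}

\begin{proof}
  Let $\alpha=\langle U\phi,\phi\rangle$. The quantity $(jNa_j/2)^2-1$ is a polynomial in $2/N$ with nonnegative coefficients and no constant term, and it equals $j^2-1$ at $N=2$. It is therefore at most $2(j^2-1)/N$. With~\eqref{eq:m} and~\eqref{eq:Mbound},
  \begin{equation}\label{eq:first}
    \alpha-m(N)\leq4\lambda\big(\zeta(3)-\zeta(5)\big)N^{-6}<3.83\,N^{-6}.
  \end{equation}

  By Lemma~\ref{lem:gap}, the operator $(T-\kappa_N)(T-\kappa_N/4)$ is nonnegative. Testing it on $\phi$, whose Rayleigh quotient is $1+\alpha$, gives Temple's inequality
  \begin{equation}\label{eq:temple}
    0.74\,(\varepsilon_N-\alpha)\leq\lambda^{-1}\E\big(T\phi-(1+\alpha)\phi\big)\leq\lambda^{-1}\E(T\phi-\phi)=\lambda\langle U\phi,GU\phi\rangle .
  \end{equation}
  To estimate the right-hand side, write $U=e^{-2y}\sum_l\omega_{|l|}e^{il\theta}$, $x=e^{-Ny}$ and $a=2/N\leq1/3$. The $a_j$ decrease with $j$, so
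  \begin{equation*}
    \omega_0\leq a^2\sum_{n\geq1}x^{2n},\qquad\omega_l\leq a_lx^l(1-x^2)^{-1/3}\quad(l\geq1).
  \end{equation*}
  Since $a_2^2\leq4a^2/9$ and $a_l^2\leq a^2/3$ for $l\geq3$, we have
  \begin{equation*}
    \sum_{l\geq1}\frac{a_l^2x^{2l}}l\leq a^2x^2\Big(1-\frac13\log(1-x^2)\Big)\leq\frac{a^2x^2}{(1-x^2)^{1/3}},
    \qquad\text{and hence}\qquad\sum_{l\geq1}\frac{\omega_l^2}l\leq a^2\sum_{n\geq1}x^{2n}.
  \end{equation*}

  If $v\in H_0^1(0,\infty)$ and $\beta>0$, expanding $\int(v'+\beta v-v/y)^2\geq0$ gives $\int(v'^2+\beta^2v^2)\geq2\beta\int v^2/y$. By duality, $\int w\,G_lw\leq(2|l|N)^{-1}\int yw^2$ for $l\neq0$. Using~\eqref{eq:phi}, the nonzero modes contribute to $\langle U\phi,GU\phi\rangle$ at most
  \begin{equation*}
    \frac{2\lambda a^2}N\sum_{n\geq1}\int_0^\infty y^3e^{-(2nN+4)y}\,dy=\frac{3\lambda}{N^6}\sum_{n\geq1}\frac{N^3}{(nN+2)^4}<\frac{0.183\,\lambda}{N^6}.
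  \end{equation*}
  Indeed, each summand decreases for $N\geq6$, and the last sum is less than $0.061$ at $N=6$. For the zero mode put $w=\omega_0e^{-2y}\phi$. Since $G_0(y,y')\leq y$, its contribution is at most
  \begin{equation*}
    \int_0^\infty w\,dy\int_0^\infty yw\,dy\leq\frac{2\lambda\zeta(2)\zeta(3)}{N^9}<\frac{0.019\,\lambda}{N^6}.
  \end{equation*}

  Inserting these bounds in~\eqref{eq:temple} gives $\varepsilon_N-\alpha<9.14\,N^{-6}$. Together with~\eqref{eq:first}, we get $\varepsilon_N-m(N)<13\,N^{-6}$. Finally, $m(N)\leq2\lambda\zeta(5)N^{-5}<12\,N^{-5}$, so $\varepsilon_N<14.2\,N^{-5}$ and $3\varepsilon_N^2<0.5\,N^{-6}$.
\end{proof}

\end{document}
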